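\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Multivariate dual theory without smoothness]{Multivariate dual theory of choice without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galichon and Henry extended Yaari's dual theory to random vectors, assuming that the preference is represented by a functional with a non-zero Fr\'echet derivative somewhere. We remove this assumption, for every absolutely continuous reference distribution with finite second moments. On bounded prospects, the continuous, monotone and comonotonic independent preferences are exactly the integrals of the quantile against a nonnegative vector measure that crosses no delta-convex hypersurface with positive mass. On square integrable prospects, they are exactly the limits, uniform on bounded sets, of nonnegatively weighted averages of quantiles. Neither the measures nor the limits can be dispensed with, and measures are needed even under the original axioms. Finally, in dimension at least two, risk aversion forces the functional to be a mean minus a multiple of the maximal correlation, with no assumption of smoothness, monotonicity or convexity.
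\end{abstract}

\maketitle

\noindent{\footnotesize \textbf{JEL subject classification}: D81, D63, C61}

\section*{Introduction}

A decision maker in Yaari's dual theory \cite{Yaari} ranks prospects by a weighted average of their quantiles. The theory rests on three behavioral requirements: continuity, monotonicity, and independence with respect to mixtures of comonotonic prospects. Galichon and Henry \cite{GH} carried it over to prospects with several dimensions. They fix a reference vector $U$ with distribution $\mu$ and define the quantile $Q_X$ of a random vector $X$ as the optimal transportation map from $\mu$ to the law of $X$. They arrive at the functional $\E[Q_X(U)\cdot\phi(U)]$, where $\phi$ is a square integrable weight.

Their theorem has a fourth requirement, absent from Yaari's: some functional representing the preference must have a non-zero Fr\'echet derivative at some point. This is a condition on the representation rather than on choices, and it is central to the proof, where the derivative supplies the weight. To our knowledge it has not been removed since. The related theorems of Ekeland, Galichon and Henry \cite{EGH} and of Ekeland and Schachermayer \cite{ES} assume convexity instead. Charpentier, Galichon and Henry \cite{CGH} study multivariate risk attitudes through local utility functions, and Whitmeyer \cite{Whitmeyer} characterizes functionals that are additive over independent, rather than comonotonic, random vectors.

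We determine what the three behavioral axioms imply on their own. On bounded prospects, the answer is $\int Q_X\cdot dm$, where $m$ is a nonnegative vector measure. Yaari's weights may be singular but have no atoms, and the main difficulty is to find the counterpart of this condition. It turns out to involve the direction of $m$ as well as its size: the measure may charge a hypersurface on which quantiles jump, provided that it points along the hypersurface. On square integrable prospects, which is the setting of \cite{GH}, the answer is the closure of the Galichon--Henry class under uniform convergence on bounded sets.

One might hope for a simpler statement, with a weight function, or at least with an integral that converges for all square integrable prospects. We show that both fail when $\mu$ is uniform on a square. The first example satisfies all the axioms of \cite{GH}, so the sign condition on the weight in that paper's theorem has to be amended.

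We then consider risk aversion. According to \cite{GH}, a risk averse decision maker in dimension at least two is described by $\mu$ and finitely many parameters. We prove this from continuity and comonotonic independence alone, by comparing lotteries on the vertices and the center of a hexagon.

Section~\ref{s:axioms} states the axioms and Section~\ref{s:weights} introduces weighting measures. The representation theorem and the examples are in Section~\ref{s:rep}, and risk aversion is treated in Section~\ref{s:risk}. Proofs follow the conclusion.

\subsection*{Notation and basic definitions}

Prospects are $\R^d$-valued random vectors on a non-atomic probability space, and $X=_dY$ means that $X$ and $Y$ have the same law. The set $\X$ of prospects is either $L^2_d$ (square integrable vectors) or $L^\infty_d$ (bounded vectors). A sequence \emph{converges} in $L^2_d$ if it converges in mean square, and in $L^\infty_d$ if it is in addition uniformly bounded. Continuity always refers to such sequences. Vectors are ordered componentwise, $e_1,\dots,e_d$ is the canonical basis, and $\one=(1,\dots,1)$.

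The reference distribution $\mu$ is any absolutely continuous probability on $\R^d$ with finite second moments, and $U$ has law $\mu$. We write $S$ for the support of $\mu$ and $\Omega$ for the interior of the convex hull of $S$, so that $\mu(\Omega)=1$. The scalar product and norm of $L^2(\mu;\R^d)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

A \emph{vector measure} is a finite $\R^d$-valued Borel measure $m=(m_1,\dots,m_d)$ on $\R^d$. We write $m=\tau|m|$, where $|m|$ is its variation and $\tau$ is a field of unit vectors. The equality $\dv m=\dv m'$ means that $\int\nabla f\cdot dm=\int\nabla f\cdot dm'$ for all $f\in C_c^\infty(\R^d)$. For a convex function $V$, the subdifferential at $u$ is $\partial V(u)$ and the one-sided derivative in direction $v$ is $V'(u;v)$. The size of the kink of $V$ in that direction is
\[
\omega_V(u;v)=V'(u;v)+V'(u;-v)=\max_{p,q\in\partial V(u)}(p-q)\cdot v .
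\]

\section{Dual theory with multivariate prospects}\label{s:axioms}

\subsection{Quantiles and comonotonicity}

We use two standard facts from optimal transportation.
\begin{itemize}
\item[(Q1)] For $X\in L^2_d$ there is a convex function $V$, finite $\mu$-a.e., with $\nabla V(U)=_dX$. The map $Q_X=\nabla V$ is unique $\mu$-a.e. The law of $(U,Q_X(U))$ is the only coupling of $\mu$ with the law of $X$ that maximizes the expected scalar product \cite{Brenier,McCann}.
\item[(Q2)] If $X_n\to X$ in $L^2_d$, then $Q_{X_n}\to Q_X$ in $\mu$-measure \cite[Corollary~5.23]{Villani}. As the norms converge, $\|Q_{X_n}-Q_X\|\to0$.
\end{itemize}
Following \cite{EGH,GH}, we call $Q_X$ the \emph{quantile} of $X$, $V$ a \emph{potential} of $X$, and $\varrho_\mu(X)=\E[Q_X(U)\cdot U]$ the \emph{maximal correlation}. Potentials are finite on $\Omega$. If $|X|\le R$, there is an $R$-Lipschitz potential on $\R^d$: replace $V$ by the supremum of its affine minorants with slope of norm at most $R$. The quantiles of prospects in $L^2_d$ form a convex cone $K$, which is closed in $L^2(\mu;\R^d)$ by (Q2). The bounded quantiles form a dense subcone $K^\infty$.

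\begin{definition}[\cite{EGH,GH}]
Prospects $X_1,\dots,X_n$ are $\mu$-comonotonic if $\varrho_\mu(\sum X_i)=\sum\varrho_\mu(X_i)$.
\end{definition}

Equivalently, $(X_1,\dots,X_n)=_d(Q_{X_1}(U),\dots,Q_{X_n}(U))$. Indeed, under the equality in the definition, a coupling with $\mu$ that is optimal for the sum is optimal for each term, and (Q1) applies. The converse holds because a sum of potentials is convex.

\subsection{Axioms}

Let $\succsim$ be a preference relation on $\X$.

\begin{axiom}\label{a1}
The relation $\succsim$ is complete and transitive. For every $Y$, the sets $\{X:X\succsim Y\}$ and $\{X:Y\succsim X\}$ contain the limits of their convergent sequences.
\end{axiom}

\begin{axiom}\label{a2}
If $Q_X\ge Q_Y$ $\mu$-a.e., then $X\succsim Y$. Moreover, $\one\succ0$.
\end{axiom}

\begin{axiom}\label{a3}
For $\mu$-comonotonic $X,Y,Z$ with $X\succsim Y$, and for $\alpha\in[0,1]$, we have $\alpha X+(1-\alpha)Z\succsim\alpha Y+(1-\alpha)Z$.
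\end{axiom}

Axiom~\ref{a2} implies \emph{law invariance}, that is, $X\sim Y$ whenever $X=_dY$. Axiom~\ref{a3} is Axiom~$3'$ of \cite{GH}. Axiom~\ref{a2} is weaker than their Axiom~$2'$, which asks for strict preference whenever the dominance is strict. Axiom~\ref{a1} replaces their Axiom~$1'$, which postulates a continuous representing functional with a non-zero Fr\'echet derivative at some point.

Theorem~1 of \cite{GH} states that Axioms~$1'$--$3'$ hold on $L^2_d$ if and only if $\succsim$ is represented by
\begin{equation}\label{GHform}
X\mapsto\E[Q_X(U)\cdot\phi(U)],\qquad\phi\in L^2(\mu;\R^d),\quad\phi\ge0 .
\end{equation}
(The weight is printed there as nonpositive. Monotonicity calls for the opposite sign, and we read it that way.) Already for $d=1$, this class leaves out Yaari's functionals with a continuous singular distortion function.

\section{Weighting measures}\label{s:weights}

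Quantiles jump where their potentials have kinks. They can nevertheless be integrated against a measure whose direction does not see the jumps.

\begin{definition}[Weighting measure]
A vector measure $m=\tau|m|$ is \emph{diffuse} if, for every convex $V:\R^d\to\R$, we have $\omega_V(u;\tau(u))=0$ for $|m|$-a.e.\ $u$. A \emph{weighting measure} is a non-zero diffuse vector measure that is carried by $S$ and has nonnegative components. It is \emph{normalized} if $\one\cdot m(S)=1$.
\end{definition}

In dimension one, diffuse means atomless. The general case has a similar description. A \emph{delta-convex hypersurface} is a set
\[
\Sigma=\{y+(g_1(y)-g_2(y))v:\ y\in v^\perp\},
\]
where $v$ is a unit vector and $g_1,g_2$ are finite convex functions on $v^\perp$.

\begin{proposition}\label{p:geom}
A vector measure is diffuse if and only if, for every delta-convex hypersurface $\Sigma$ and $|m|$-a.e.\ $u\in\Sigma$, the direction $\tau(u)$ is tangent to $\Sigma$, in the sense that $\operatorname{dist}(u+t\tau(u),\Sigma)=o(t)$ as $t\downarrow0$.
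\end{proposition}

Thus absolutely continuous vector measures are diffuse. In the plane, length on a horizontal segment is diffuse when directed along $e_1$, but not when directed along $e_2$.

The link between kinks and delta-convex hypersurfaces is due to Zaj\'{\i}\v{c}ek \cite{Zajicek}, and our proof adapts his construction. Gigli \cite{Gigli} and Aussedat \cite{Aussedat} use the same sets to describe how optimal plans can split mass. Alberti and Marchese \cite{AM} describe the directions in which all Lipschitz functions are differentiable almost everywhere for a given measure.

For $m$ diffuse and $V$ convex and Lipschitz, we set
\[
\int\nabla V\cdot dm=\int V'(u;\tau(u))\,d|m|(u).
\]
This equals $\int p\cdot dm$ for \emph{every} Borel selection $p(u)\in\partial V(u)$.

\begin{proposition}\label{p:integral}
Let $m$ be a weighting measure and let $V$ be a Lipschitz potential of $X\in L^\infty_d$. Then $\int\nabla V\cdot dm$ depends only on $Q_X$, and we denote it by $\int Q_X\cdot dm$. As a function of $Q_X$, it is additive, positively homogeneous, non-decreasing and continuous. If $m$ is carried by a compact subset of $\Omega$, the same is true on $L^2_d$, with arbitrary potentials.
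\end{proposition}

\section{Multivariate representation theorem}\label{s:rep}

\subsection{Representation}

\begin{theorem}[Multivariate representation]\label{t:rep}
\leavevmode
\begin{itemize}
\item[(a)] A preference on $L^\infty_d$ satisfies Axioms~\ref{a1}--\ref{a3} if and only if, for some weighting measure $m$, it is represented by
\begin{equation}\label{intform}
\gamma(X)=\int Q_X\cdot dm .
\end{equation}
\item[(b)] A preference on $L^2_d$ satisfies Axioms~\ref{a1}--\ref{a3} if and only if it is represented by
\begin{equation}\label{limform}
\gamma(X)=\lim_{n\to\infty}\E[Q_X(U)\cdot\phi_n(U)],
\end{equation}
where $\phi_n\in L^2(\mu;\R^d)$, $\phi_n\ge0$, $\E[\one\cdot\phi_n(U)]=1$, and the limit is uniform on $\{\E|X|^2\le1\}$. In that case, $\gamma$ is the unique continuous extension of \eqref{intform} for some normalized weighting measure $m$.
\end{itemize}
\end{theorem}

With normalized weights, $X\sim\gamma(X)\one$, so $\gamma$ is a certainty equivalent. When $d=1$ and $\mu$ is uniform on $[0,1]$, part (a) is Yaari's theorem, with distortion function $p\mapsto m((1-p,1])$.

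Part (b) says that the functionals \eqref{GHform} are dense among those allowed by the behavioral axioms. By Proposition~\ref{p:integral}, one may add to \eqref{GHform} the integral against any weighting measure with compact support in $\Omega$. For instance, if $a\le b$ are distinct and the segment $[a,b]$ lies in $S\cap\Omega$, then ranking prospects by the increment $V(b)-V(a)$ of their potential satisfies the axioms.

For $d\ge2$, choices identify only the divergence of the weights, and simple bets suffice to elicit it.

\begin{proposition}[Identification]\label{p:ident}
For normalized weighting measures $m$ and $m'$, the following are equivalent:
\begin{itemize}
\item[(a)] they represent the same preference on $L^\infty_d$;
\item[(b)] they represent the same preference on prospects with at most two outcomes;
\item[(c)] $\dv m=\dv m'$.
\end{itemize}
\end{proposition}

\subsection{Sharpness}

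The two natural simplifications of Theorem~\ref{t:rep} are false.

\begin{proposition}\label{p:sharp}
Let $\mu$ be uniform on $[-1,1]^2$.
\begin{itemize}
\item[(a)] Some preference on $L^2_2$ satisfies Axioms~$1'$--$3'$ of \cite{GH}, but is not represented by $\E[Q_X(U)\cdot\phi(U)]$ for any integrable $\phi\ge0$, even on bounded prospects.
\item[(b)] Some preference on $L^2_2$ satisfies Axioms~\ref{a1}--\ref{a3}, has a weighting measure $m$ that is singular and unique up to scale, and is such that $\int|Q_X\cdot\tau|\,d|m|=\infty$ for some $X\in L^2_2$.
\end{itemize}
\end{proposition}

The preference in (a) has a bounded weight function that changes sign, and it has a nonnegative weighting measure. The two properties cannot be had together, contrary to \cite[Theorem~1]{GH}. By (b), the limit in \eqref{limform} cannot in general be replaced by an absolutely convergent integral.

\section{Risk aversion}\label{s:risk}

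Write $X\ge_{cv}Y$ if $\E h(X)\le\E h(Y)$ for every convex $h:\R^d\to\R$. A preference is \emph{risk averse} if $X\ge_{cv}Y$ implies $X\succsim Y$. It displays \emph{preference for diversification} if $X\sim Y$ implies $\alpha X+(1-\alpha)Y\succsim X$ for all $\alpha\in[0,1]$.

\begin{theorem}\label{t:risk}
Let $d\ge2$. For a law invariant preference on $L^2_d$ or $L^\infty_d$ that satisfies Axioms~\ref{a1} and~\ref{a3}, the following are equivalent:
\begin{itemize}
\item[(a)] it is risk averse;
\item[(b)] it displays preference for diversification;
\item[(c)] it is represented by $\gamma(X)=u_0\cdot\E X-\alpha\varrho_\mu(X)$ for some $u_0\in\R^d$ and $\alpha\ge0$.
\end{itemize}
In that case, Axiom~\ref{a2} holds if and only if $(u_0,\alpha)\ne0$ and $u_0-\alpha u\ge0$ on $S$.
\end{theorem}

Theorem~2 of \cite{GH} states this equivalence under Axioms~$1'$--$3'$. The argument given there takes $\gamma$ to be differentiable at every prospect and identifies its derivative with the weight. That route is not open to us, since $\gamma$ need not be differentiable and the weight is determined only up to a divergence-free term. Compared with \cite{EGH}, convexity of the risk measure $-\gamma$ is here a conclusion. For continuous law invariant functionals, it is a stronger hypothesis than risk aversion.

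The proof can be read in terms of Machina's local utility \cite{Machina}. Take a lottery on the vertices of a hexagon, whose six quantile cells meet at one point. Opening a small seventh cell there, with outcome at the center, moves mass inward from all six vertices and has no first order effect on $\gamma$. Spreading this mass back to the vertices cannot raise $\gamma$, however it is done. Hence the local utility is affine on the hexagon. This ties together the attitudes to risk in three directions and leaves only the functionals in (c).

When states are read as individuals and $\gamma$ as a social evaluation function in the sense of Weymark \cite{Weymark}, risk aversion is the Pigou--Dalton principle. Theorem~\ref{t:risk} then shows that, with two or more attributes, dropping smoothness adds no inequality averse evaluation to those of \cite{GH}.

\section{Conclusion}

Yaari's three axioms suffice for a multivariate dual theory, once weights are allowed to be diffuse vector measures and, for unbounded prospects, limits are taken. The risk averse members of this larger class are still the maximal correlation functionals. Two questions are left open. We have no closed-form test for a given weighting measure to arise in Theorem~\ref{t:rep}(b), and Proposition~\ref{p:sharp}(b) shows that integrability of all quantiles is not necessary. Nor have we described, outside the risk averse case, which of these preferences also respect the usual multivariate stochastic order.

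\appendix

\section{Proofs}

\subsection{Proof of Proposition~\ref{p:geom}}

A delta-convex hypersurface is the set $\{V_1=V_2\}$, where $V_1(y+tv)=t+g_2(y)$ and $V_2(y+tv)=g_1(y)$. It is a locally Lipschitz graph, so $|V_1-V_2|$ is locally comparable to the distance to $\Sigma$. Tangency at $u\in\Sigma$ therefore means $V_1'(u;\tau)=V_2'(u;\tau)$.

Let $m$ be diffuse. At $|m|$-a.e.\ $u\in\Sigma$ we have $\omega_{V_1}(u;\tau)=\omega_{V_2}(u;\tau)=0$, and then
\[
|V_1'(u;\tau)-V_2'(u;\tau)|=\omega_{\max(V_1,V_2)}(u;\tau)=0 .
\]

Conversely, let $V$ be convex. Adding $|u|^2$, we may assume that it grows superlinearly. For $v$ in a countable dense set of unit vectors, $c$ rational and $y\in v^\perp$, let
\[
V_{v,c}(y+tv)=ct+\min_s\,[V(y+sv)-cs].
\]
This is a finite convex minorant of $V$. For $a<b$, the sets $\Sigma_{v,a,b}=\{V_{v,a}=V_{v,b}\}$ form a countable family of delta-convex hypersurfaces.

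Suppose that $\omega_V(u;\tau)>0$, and let $L=\max_{p\in\partial V(u)}|p|$. Taking $v$ close to $\tau$, we find rationals with $-V'(u;-v)\le a<b\le V'(u;v)$ and $b-a>2L|v-\tau|$. For $c=a,b$ we have $V_{v,c}(u)=V(u)$, and hence $\partial V_{v,c}(u)\subset\partial V(u)$. So $u\in\Sigma_{v,a,b}$ and
\[
V_{v,b}'(u;\tau)-V_{v,a}'(u;\tau)\ge b-a-2L|v-\tau|>0 .
\]
Thus $\tau(u)$ is not tangent to $\Sigma_{v,a,b}$. By hypothesis, such points form an $|m|$-null set. \qed

\subsection{Proof of Proposition~\ref{p:integral}}

We first show that for every compact $C\subset\Omega$ there is $c_C$ such that all potentials satisfy
\begin{equation}\label{interior}
|p|\le c_C\|\nabla V\|\qquad\text{for }u\in C,\ p\in\partial V(u).
\end{equation}
The integral $\int(e\cdot(v-u))_+\,d\mu(v)$ is positive and continuous in $u\in C$ and in the unit vector $e$, so it is bounded away from zero. With $e=p/|p|$, monotonicity of $\partial V$ gives $|p|\,(e\cdot(v-u))_+\le|\nabla V(v)|\,|v-u|$. Integrating in $v$ gives \eqref{interior}.

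Let $O=\R^d$ in the bounded case and $O=\Omega$ in the other. A finite convex function on $O$ agrees locally with finite convex functions on $\R^d$, so diffuseness applies to it.

Let $V,W$ be convex on $O$, with $\nabla V\ge\nabla W$ $\mu$-a.e. Each $u\in S\cap O$ is a limit of points where both gradients exist and the inequality holds. Hence there are $p\in\partial V(u)$ and $q\in\partial W(u)$ with $p\ge q$. Since $m$ is diffuse and $\tau\ge0$,
\[
V'(u;\tau)=p\cdot\tau\ge q\cdot\tau=W'(u;\tau)\qquad|m|\text{-a.e.}
\]
So the integral is well defined and non-decreasing. Additivity and homogeneity are clear.

Let $Q_n\to Q$, with potentials $V_n$ vanishing at a fixed point of $\Omega$. Their subgradients are uniformly bounded on compact subsets of $O$ and on the support of $m$, by the choice of equi-Lipschitz potentials or by \eqref{interior}. Any subsequence has a further subsequence that converges locally uniformly on $O$ to a convex $V$. Along it, cluster points of subgradients of $V_n$ at $u$ belong to $\partial V(u)$. Therefore $\nabla V=Q$ $\mu$-a.e., and $V_n'(u;\tau)\to V'(u;\tau)$ $|m|$-a.e. Dominated convergence gives continuity. \qed

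\subsection{Two lemmas}

Call $\Gamma$ \emph{linear} on $K$ or $K^\infty$ if it is additive and positively homogeneous. It then extends uniquely to a linear map on differences of quantiles. Throughout,
\[
G(u)=\sqrt{1+|u|^2}.
\]
For $f\in C_c^\infty(\R^d)$, the function $f+CG$ is convex when $C$ is large, so $\Gamma(\nabla f)$ is defined. This passage from an additive functional to a distribution is standard in the theory of valuations; see \cite{Knoerr}. The first lemma follows Yaari's idea of applying the mixture space theorem to quantiles.

\begin{lemma}\label{l:linear}
A law invariant preference on $L^2_d$ (resp.\ $L^\infty_d$) satisfies Axioms~\ref{a1} and~\ref{a3} if and only if it is represented by $\gamma(X)=\Gamma(Q_X)$, with $\Gamma$ linear and continuous on $K$ (resp.\ $K^\infty$). The functional $\Gamma$ is unique up to a positive factor. Axiom~\ref{a2} holds if and only if $\Gamma$ is non-decreasing and $\Gamma(\one)>0$.
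\end{lemma}

\begin{proof}
Order the cone by comparing the prospects $Q(U)$, any three of which are $\mu$-comonotonic. This order is complete and transitive, and its contour sets meet every segment in a closed set. Moreover, $Q\sim Q'$ implies $\frac12Q+\frac12Q''\sim\frac12Q'+\frac12Q''$. By the theorem of Herstein and Milnor \cite{HM}, such an order has an affine representation $\Gamma$, unique up to increasing affine maps. With $\Gamma(0)=0$, it is linear.

The range of $\Gamma$ is an interval. So each set $\{\Gamma\ge t\}$ or $\{\Gamma\le t\}$ is empty, the whole cone, or a contour set. Hence $\Gamma$ is continuous by Axiom~\ref{a1}.

The converse follows from (Q2) and from the additivity of quantiles over $\mu$-comonotonic prospects. The last assertion is immediate.
\end{proof}

\begin{lemma}\label{l:extend}
Let $\Gamma$ be linear and continuous on $K^\infty$. Let $m$ be a vector measure, of any sign, with $\Gamma(\nabla f)=\int\nabla f\cdot dm$ for all $f\in C_c^\infty(\R^d)$. Then $m$ is diffuse, and $\Gamma(\nabla V)=\int\nabla V\cdot dm$ for all convex Lipschitz $V$.
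\end{lemma}

\begin{proof}
Suppose first that $V$ is smooth. Let $\chi$ be smooth, equal to $1$ for $|u|\le1$ and to $0$ for $|u|\ge2$. For $R\ge1$, set $f_R(u)=\chi(u/R)V(u)$ and $G_R(u)=RG(u/R)$. On $\{|u|\le2R\}$ we have $D^2f_R\ge-(C/R)I$ and $D^2G_R\ge(c/R)I$, with $C,c>0$ independent of $R$. So $f_R+(C/c)G_R$ is convex. As $R\to\infty$, $\nabla f_R\to\nabla V$ and $\nabla G_R\to0$, pointwise and boundedly. By continuity, $\Gamma(\nabla f_R)\to\Gamma(\nabla V)$, and the formula follows by dominated convergence.

Now let $V$ be convex and $L$-Lipschitz. Let $V^\delta$ be its convolution with a smooth probability density supported in the ball of radius $\delta^2$. Fix $\xi\in C_c^\infty(\R^d;\R^d)$ and put $W_\pm(u)=V^\delta(u\pm\delta\xi(u))$. Then
\[
D^2W_\pm=(I\pm\delta D\xi)^{T}D^2V^\delta\,(I\pm\delta D\xi)\pm\delta\sum_k\partial_kV^\delta\,D^2\xi_k .
\]
So $W_\pm+C\delta G$ is smooth and convex, for a constant $C$ independent of $\delta$. As $\delta\downarrow0$, its gradient stays bounded and tends to $\nabla V$ wherever $V$ is differentiable. The smooth case and the continuity of $\Gamma$ give, for both signs,
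\begin{equation}\label{shift}
\int\nabla V^\delta(u\pm\delta\xi(u))\cdot dm(u)\longrightarrow\Gamma(\nabla V).
\end{equation}

Let $\Delta=\nabla V^\delta(u+\delta\xi)-\nabla V^\delta(u-\delta\xi)$. Then $|\Delta|\le2L$ and $\int\Delta\cdot\tau\,d|m|\to0$. By convexity and the bound $|V^\delta-V|\le L\delta^2$,
\[
\Delta\cdot\xi\ge\frac{V^\delta(u+\delta\xi)+V^\delta(u-\delta\xi)-2V^\delta(u)}{\delta}\ge\omega_V(u;\xi)-4L\delta .
\]
Since $\omega_V(u;\cdot)$ is $2L$-Lipschitz, letting $\delta\downarrow0$ yields
\[
\int\omega_V(u;\tau)\,d|m|\le4L\int|\xi-\tau|\,d|m| .
\]
The right side can be made arbitrarily small. Every finite convex function agrees with a Lipschitz one on any given ball, so $m$ is diffuse. Finally, $\nabla V^\delta\cdot\tau\to V'(u;\tau)$ wherever $\omega_V(u;\tau)=0$, so \eqref{shift} with $\xi=0$ gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rep}}

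(a) Sufficiency follows from Proposition~\ref{p:integral} and Lemma~\ref{l:linear}. For necessity, take $\Gamma$ from Lemma~\ref{l:linear}, with $\Gamma(\one)=1$. On the space $C_0(S;\R^d)$ of continuous fields vanishing at infinity, the functional $P(g)=\max_i\sup_S(g_i)_+$ is sublinear. For $f\in C_c^\infty(\R^d)$ we have $\nabla f\le P(\nabla f)\one$ on $S$, so $\Gamma(\nabla f)\le P(\nabla f)$.

By the Hahn--Banach theorem, $\Gamma$ extends from these gradients to a linear functional on $C_0(S;\R^d)$ dominated by $P$. The extension is bounded and positive. By the Riesz theorem it is given by a nonnegative vector measure $m$ on $S$. Lemma~\ref{l:extend} shows that $m$ is a normalized weighting measure and that \eqref{intform} holds.

(b) The functionals $\langle\phi_n,\cdot\rangle$ are linear, non-decreasing and continuous on $K$, and equal $1$ at $\one$. A limit that is uniform on bounded sets inherits these properties, so Lemma~\ref{l:linear} gives sufficiency.

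For necessity, take $\Gamma$ from Lemma~\ref{l:linear}, with $\Gamma(\one)=1$. The set $B=\{Q\in K:\|Q\|\le1\}$ is convex, closed and bounded, hence weakly compact. The sets $B\cap\{\Gamma\ge t\}$ and $B\cap\{\Gamma\le t\}$ are convex and closed, hence weakly closed. So $\Gamma$ belongs to the space $C(B)$ of weakly continuous functions on $B$.

Suppose that $\Gamma$ is not in the uniform closure of the convex cone $\{\langle\phi,\cdot\rangle:\phi\ge0\}\subset C(B)$. By separation, there is a signed Radon measure $\pi=\pi_+-\pi_-$ on $B$ with
\[
\int\Gamma\,d\pi<0\le\int\langle\phi,Q\rangle\,d\pi(Q)\qquad\text{for all }\phi\ge0 .
\]
Let $Q_\pm=\int Q\,d\pi_\pm(Q)\in K$. The second inequality says that $Q_+\ge Q_-$ $\mu$-a.e. The mean of a continuous affine function on a compact convex set is its value at the barycenter \cite[\S I.2]{Alfsen}. So the first inequality says that $\Gamma(Q_+)<\Gamma(Q_-)$, which contradicts Axiom~\ref{a2}.

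Hence $\langle\phi_n,\cdot\rangle\to\Gamma$ uniformly on $B$ for some $\phi_n\ge0$. Since $\langle\phi_n,\one\rangle\to1$, we may normalize the $\phi_n$. The last assertion follows from the proof of (a) and the density of $L^\infty_d$ in $L^2_d$. \qed

\subsection{Proof of Proposition~\ref{p:ident}}

Clearly (a) implies (b), and Lemma~\ref{l:extend} shows that (c) implies (a). Under (b), two-outcome prospects have the same certainty equivalents for $m$ and $m'$. The potential $(a\cdot u-s)_+$ then gives
\begin{equation}\label{half}
a\cdot m(\{a\cdot u>s\})=a\cdot m'(\{a\cdot u>s\})\qquad\text{for all }a\ne0,\ s\in\R .
\end{equation}
For arbitrary vector measures, \eqref{half} says that the image of $a\cdot(m-m')$ under $u\mapsto a\cdot u$ vanishes. Hence $a\cdot\int e^{ia\cdot u}\,d(m-m')(u)=0$ for all $a$. So the Fourier transform of $\dv(m-m')$ is zero, which is (c). \qed

\subsection{Proof of Proposition~\ref{p:sharp}}

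(a) Take $\beta\in C_c^\infty(-1,1)$ with $\beta\ge0$ and $\int|\beta'|>1$. For $X$ with potential $V$, let
\[
\gamma(X)=\E[\one\cdot X]+\int\beta(t)\,\partial_1V(t,0)\,dt .
\]
By Proposition~\ref{p:integral}, $\gamma$ is continuous and satisfies Axioms~\ref{a2} and~\ref{a3}. Because of its first term, $\gamma(X)>\gamma(Y)$ whenever $Q_X\ge Q_Y$ and $Q_X\ne Q_Y$. So Axioms~$2'$ and~$3'$ hold.

We check Axiom~$1'$ at the point $U$. We have
\[
V(t,0)=\int_0^{1/2}\big[2V(t,s)-(1-2s)\partial_2V(t,s)\big]\,ds .
\]
Integration by parts in $t$ then gives $\gamma(X)=\langle\psi,Q_X\rangle$, with
\[
\psi(u)=\one+4\cdot1_{\{0<u_2<1/2\}}\,\big(2\beta(u_1),\,(1-2u_2)\beta'(u_1)\big).
\]
The closure $T$ of $\{\nabla f:f\in C_c^\infty(\R^2)\}$ in $L^2(\mu;\R^2)$ contains $K^\infty$, by mollification, and hence contains $K$. We may therefore replace $\psi$ by its projection $\bar\psi$ on $T$, which is non-zero because $\gamma(\one)>0$.

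Let $H\in L^2_2$, $\epsilon^2=\E|H|^2$ and $Q=Q_{U+H}$. By optimality in (Q1), $\|Q-\mathrm{id}\|\le\epsilon$. For $f\in C_c^\infty(\R^2)$, Taylor's formula applied to $\E f(Q(U))=\E f(U+H)$ gives $\langle\nabla f,Q-\mathrm{id}\rangle=\E[\nabla f(U)\cdot H]+O(\epsilon^2)$. Hence
\[
\big|\gamma(U+H)-\gamma(U)-\E[\bar\psi(U)\cdot H]\big|\le2\epsilon\|\bar\psi-\nabla f\|+C_f\,\epsilon^2 .
\]
As $\|\bar\psi-\nabla f\|$ can be made arbitrarily small, $\gamma$ has Fr\'echet derivative $\bar\psi(U)\ne0$ at $U$.

Suppose now that an integrable $\phi\ge0$ represents the same preference. By Proposition~\ref{p:ident}, after rescaling $\phi$, all smooth $f$ satisfy
\[
\int\nabla f\cdot\phi\,d\mu=\int\nabla f\cdot\one\,d\mu+\int\beta(t)\,\partial_1f(t,0)\,dt .
\]
Functions of $u_2$ alone give $\E[\phi_2(U)\mid U_2]=1$. Next take $f=g(u_1)\chi(u_2/\delta)$, where $g$ is smooth, $|g|\le1$, $\chi\in C_c^\infty(-1,1)$, $\chi(0)=1$ and $\int|\chi'|=2$. As $\delta\downarrow0$, the right side tends to $\int\beta g'$. The left side is at most
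\[
o(1)+\int\delta^{-1}|\chi'(u_2/\delta)|\,\phi_2\,d\mu=o(1)+1 .
\]
Taking the supremum over $g$ gives $\int|\beta'|\le1$, a contradiction.

(b) There is a constant $C$ such that all potentials satisfy
\begin{equation}\label{ends}
|V(t,0)-V(0,-t)|\le C\|\nabla V\|\qquad\text{for }\tfrac12<t<1 .
\end{equation}
To see this, normalize $V(0)=0$. By \eqref{interior}, $V\ge-C'\|\nabla V\|$ on the square, and $|V|\le C'\|\nabla V\|$ on $[-\frac12,\frac12]^2$. By Jensen's inequality,
\[
V(0,-t)\le\int_{-1/2}^{1/2}V(r,-t)\,dr\le\int_{-1/2}^{1/2}V(r,0)\,dr+4\|\nabla V\| .
\]
The value $V(t,0)$ is bounded in the same way.

Consider the path that runs horizontally from $(0,-t)$ to $(t,-t)$, then vertically to $(t,0)$. Let $c_t$ be its constant in \eqref{interior}. By juxtaposing small Cantor measures, choose an atomless measure $\nu_t$ of mass $t$, carried by a compact Lebesgue-null subset of $[0,t]$, with $|\nu_t([0,r])-r|\le1/c_t$ for $0\le r\le t$. Let $m^t_1$ and $m^t_2$ be its images under $r\mapsto(r,-t)$ and $r\mapsto(t,r-t)$. A convex function has only countably many kinks along a line, so $m^t=(m^t_1,m^t_2)$ is a weighting measure with compact support in $\Omega$.

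On each leg of the path, the derivative of $V$ along the leg is monotone and bounded by $c_t\|\nabla V\|$. By integration by parts, replacing length by $\nu_t$ changes its integral by at most $2\|\nabla V\|$. With \eqref{ends}, this gives
\begin{equation}\label{unif}
\Big|\int Q\cdot dm^t\Big|\le(C+4)\|Q\|\qquad\text{for all }Q\in K .
\end{equation}

Let $W(u)=\log\log\big(20/(2-u_1+u_2)\big)$. This function is convex on the open square, its gradient is square integrable, and it tends to infinity at the corner $(1,-1)$. Therefore
\[
\int\partial_1W\,dm^t_1\ge W(t,-t)-W(0,-t)-2\|\nabla W\|\longrightarrow\infty\qquad\text{as }t\uparrow1 .
\]
Choose $t_k\uparrow1$ so that this integral is at least $2^k$. By \eqref{unif}, the series $\Gamma(Q)=\sum_k2^{-k}\int Q\cdot dm^{t_k}$ converges uniformly on bounded subsets of $K$. So it defines a preference satisfying Axioms~\ref{a1}--\ref{a3}, with weighting measure $m=\sum_k2^{-k}m^{t_k}$. The components $m_1$ and $m_2$ are mutually singular. Hence, for $X=\nabla W(U)$,
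\[
\int|Q_X\cdot\tau|\,d|m|\ge\int\partial_1W\,dm_1=\infty .
\]

Finally, let $m'$ be another weighting measure for this preference, scaled to give the same $\Gamma$. Let $N\subset\R$ be compact and Lebesgue-null. Take smooth $g_n\to0$ uniformly, with $0\le g_n'\le1$ and $g_n'\to1_N$ pointwise. Testing $\dv m=\dv m'$ against $g_n(u_i)\chi(u)$, for $\chi\in C_c^\infty(\R^2)$, shows that $m_i$ and $m_i'$ agree on $\{u_i\in N\}$. Countably many such sets carry $m_i$, so $m_i'\ge m_i$. Both have mass $\Gamma(e_i)$, so $m'=m$. \qed

\subsection{Proof of Theorem~\ref{t:risk}}

Take $\gamma$ and $\Gamma$ from Lemma~\ref{l:linear}. Since $\varrho_\mu$ is convex, (c) implies (b).

Assume (b). The closed set $\{\gamma\ge t\}$ is convex. Otherwise, by continuity, a point with $\gamma<t$ would lie between two points with $\gamma=t$. We now argue as in \cite[Proposition~4]{GH}. If $X\ge_{cv}Y$, the two laws have a martingale coupling \cite{Strassen}. So $\E[X\cdot Z]\le\sup_{Y'=_dY}\E[Y'\cdot Z]$ for every $Z\in L^2_d$, because this supremum equals the maximum over all couplings of $Y$ and $Z$ (see \cite[Lemma~1]{EGH}). By separation, $X$ is a mean square limit of convex combinations of copies of $Y$, which are uniformly bounded if $Y$ is bounded. Hence $\gamma(X)\ge\gamma(Y)$, which is (a).

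We now assume (a) and prove (c) in four steps.

\medskip
\emph{Step 1: risk aversion yields a signed measure.} Let $Z=\nabla G(U)-\E\nabla G(U)$. It is bounded and centered, and it has a density, so its covariance matrix $M$ is invertible. There is $c>0$ such that, for $|x|\le c$, the variable $g=\frac12+Z\cdot M^{-1}x$ takes values in $[0,1]$. Note that $\E[gZ]=x$. If $h$ is convex with $h\ge0=h(0)$, then $h(x)\le\E h(gZ)\le\E h(Z)$. Every convex function has this form up to an affine term. It follows that $\zeta\ge_{cv}Z$ for every centered $\zeta$ with $|\zeta|\le c$. By convexity, $Z+\lambda\zeta\ge_{cv}(1+\lambda)Z$ for all $\lambda>0$.

Let $f\in C_c^\infty(\R^d)$ with $\sup_S|\nabla f|\le c/2$, and take $\zeta=\pm(\nabla f(U)-\E\nabla f(U))$. For small $\lambda$, the functions $G\pm\lambda f$ are convex. Risk aversion and linearity then give
\[
\pm\Gamma\big(\nabla f-\E\nabla f(U)\big)\ge\gamma(Z).
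\]
Hence $|\Gamma(\nabla f)|\le C\sup_S|\nabla f|$ for all $f\in C_c^\infty(\R^d)$. By the Hahn--Banach and Riesz theorems and Lemma~\ref{l:extend}, there is a diffuse vector measure $m$ such that
\begin{equation}\label{signed}
\Gamma(\nabla V)=\int p\cdot dm
\end{equation}
for every convex Lipschitz $V$ and every Borel selection $p$ of $\partial V$.

\medskip
\emph{Step 2: bets in one direction.} For $a\ne0$, let $g_a(p)=\gamma(a1_A)$, where $A$ has probability $p$. This function is continuous on $[0,1]$ and vanishes at $0$. Take events $A\subset A'$ of the form $\{a\cdot U>s\}$, with probabilities $p\le p'$. The prospect $a1_A+a1_{A'}$ has value $g_a(p)+g_a(p')$. Splitting its atom at $a$ evenly between $0$ and $2a$ is a mean-preserving spread, so $g_a(p)+g_a(p')\ge2g_a(\frac{p+p'}2)$. Thus $g_a$ is convex, and hence absolutely continuous.

Let $F_a$ be the distribution function of $a\cdot U$, and set $\theta_a(u)=g_a'(1-F_a(a\cdot u))$, using right derivatives. This is defined $\mu$-a.e.\ and is a non-increasing function of $a\cdot u$. By \eqref{signed},
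\begin{equation}\label{ridge}
a\cdot m(\{a\cdot u\in J\})=\int_{\{a\cdot u\in J\}}\theta_a\,d\mu
\end{equation}
for $J=(s,\infty)$, and therefore for all Borel sets $J$. This property determines $\theta_a$ $\mu$-a.e.\ among functions of $a\cdot u$. In particular, $\theta_{ra}=r\theta_a$ for all real $r\ne0$.

\medskip
\emph{Step 3: the hexagon.} Let $a_1,a_2$ be linearly independent and let $a_3=-a_1-a_2$. We show that
\begin{equation}\label{three}
\theta_{a_1}+\theta_{a_2}+\theta_{a_3}=0\qquad\mu\text{-a.e.}
\end{equation}
Let $\Pi$ be the orthogonal projection on the plane spanned by $a_1,a_2$. All potentials in this step depend only on $\Pi u$, and their subgradients lie in that plane. We may therefore work in the plane, replacing $\mu$ by its image under $\Pi$ and $m$ by $A\mapsto\Pi m(\Pi^{-1}A)$. Let $\rho$ be the density of $\mu$, and write $m=b\,du+m^s$ with $m^s$ singular.

The sums $\pm a_1\pm a_2\pm a_3$ equal $0$ when the signs agree. The other six are the points $\pm2a_k$, which are the vertices of a centrally symmetric convex hexagon. Label them $x_1,\dots,x_6$ in cyclic order, with neighbors $i\pm1$ taken modulo $6$. For a point $z$ and $\eta\in\R^6$, let
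\[
V_\eta(u)=\max_i\,[x_i\cdot(u-z)+\eta_i].
\]
Let $L_i(\eta)$ be the set where $i$ is the smallest maximizing index, and let $p_i(\eta)=\mu(L_i(\eta))$, which is continuous in $\eta$. Write $\gamma[q]$ for the value of a prospect equal to $x_i$ with probability $q_i$. By \eqref{signed},
\begin{equation}\label{cells}
\gamma[p(\eta)]=\sum_ix_i\cdot m(L_i(\eta)).
\end{equation}

\emph{(i) Choice of $z$.} For each $i$, use the linear coordinates
\[
y(u)=\big((x_i-x_{i-1})\cdot u,\ (x_i-x_{i+1})\cdot u\big).
\]
Consider the upper quadrants in these coordinates, with sides included or not as dictated by the tie-breaking rule. We require the following of $z$.
\begin{itemize}
\item It is a Lebesgue point of $\rho$ and $b$, with $\rho(z)>0$, and the ball $B(z,r)$ has $|m^s|$-measure $o(r^2)$. In particular, $(\mu+|m|)(B(z,r))=O(r^2)$.
\item For each $i$, the $\mu$-measure and the $m$-measure of a quadrant, as functions of its corner, have both partial derivatives at $y(z)$. For $\mu$, both are strictly negative.
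\end{itemize}
These conditions hold for $\mu$-a.e.\ $z$. The first is the differentiation theorem for measures. In the second, the functions are differences of functions monotone in each variable, so the partial derivatives exist Lebesgue-a.e. For $\mu$, they equal a.e.\ a negative multiple of the integral of $\rho$ over a side of the quadrant. By Fubini's theorem, the points from which a ray of given direction carries no mass of $\rho$ form a $\mu$-null set.

\emph{(ii) Differentiability of $\gamma[\cdot]$.} The constraints defining $L_i(\eta)$ that come from $j=i\pm1$ define the quadrant with corner $y(z)+(\eta_{i-1}-\eta_i,\eta_{i+1}-\eta_i)$. For any other $j\ne i$, the vector $x_i-x_j$ is a combination of $x_i-x_{i-1}$ and $x_i-x_{i+1}$ with strictly positive coefficients. So $L_i(\eta)$ differs from this quadrant only within distance $O(|\eta|)$ of $z$, on a set of $(\mu+|m|)$-measure $O(|\eta|^2)$. Likewise, the effect of moving both sides of the quadrant is the sum of the effects of moving each side, up to the measure of a rectangle, which is $O(|\eta|^2)$.

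Hence $m(L_i(\eta))$ is differentiable at $\eta=0$. Moreover, with $p=p(0)$,
\[
p(\eta)=p+\Lambda\eta+o(|\eta|),\qquad(\Lambda\eta)_i=\sum_{j=i\pm1}\kappa_{ij}(\eta_i-\eta_j),\quad\kappa_{ij}>0 .
\]
(For regular densities this formula is familiar in semi-discrete transportation \cite{KMT}.)

Let $N=\{\eta:\sum\eta_i=0\}$. The range of $\Lambda$ lies in $N$, because $\sum p_i(\eta)=1$. Its kernel consists of the constant vectors, as one sees at a largest coordinate. So $\Lambda$ is invertible on $N$. For a probability vector $q$ close to $p$, the continuous map $\eta\mapsto\eta+\Lambda^{-1}(q-p(\eta))$ sends the closed ball of $N$ with center $0$ and radius $2|\Lambda^{-1}(q-p)|$ into itself. Brouwer's theorem gives $\eta=\Lambda^{-1}(q-p)+o(|q-p|)$ with $p(\eta)=q$. By \eqref{cells}, there is $h\in\R^6$ such that
\begin{equation}\label{local}
\gamma[q]=\gamma[p]+h\cdot(q-p)+o(|q-p|).
\end{equation}

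\emph{(iii) The local utility $h$ is affine.} The set $A_{i,r}=L_i(0)\cap\{V_0<r\}$ is a triangle with vertex $z$. Its area is $\sigma r^2\lambda^0_i$, where $\sigma>0$ and $\lambda^0$ is a probability vector with positive entries. By central symmetry, $\sum\lambda^0_ix_i=0$.

Let $Y_r$ be a prospect with potential $\max(V_0,r)$. Its quantile is $0$ on $A_r=\bigcup_iA_{i,r}$ and $x_i$ on $L_i(0)\setminus A_r$. By \eqref{signed} and the choice of $z$,
\[
\gamma(Y_r)-\gamma[p]=-\sum_ix_i\cdot m(A_{i,r})=-\sigma r^2\,b(z)\cdot\sum_i\lambda_i^0x_i+o(r^2)=o(r^2).
\]

Let $\lambda$ be any probability vector with $\sum\lambda_ix_i=0$. Distributing the atom of $Y_r$ at $0$ over the vertices according to $\lambda$ is a mean-preserving spread. It produces the probabilities
\[
q_i=p_i-\mu(A_{i,r})+\lambda_i\,\mu(A_r)=p_i+\sigma r^2\rho(z)(\lambda_i-\lambda^0_i)+o(r^2).
\]
Risk aversion gives $\gamma[q]\le\gamma(Y_r)$, so $h\cdot(\lambda-\lambda^0)\le0$ by \eqref{local}. For any small $\delta\in N$ with $\sum\delta_ix_i=0$, we may take $\lambda=\lambda^0\pm\delta$, and so $h\cdot\delta=0$. Therefore there is a vector $w$ with
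\begin{equation}\label{affine}
h\cdot\delta=w\cdot\sum_i\delta_ix_i\qquad\text{for all }\delta\in N .
\end{equation}

\emph{(iv) Moving one line.} For $t\ge0$, let
\[
W_t(u)=|a_1\cdot(u-z)-t|+|a_2\cdot(u-z)|+|a_3\cdot(u-z)| .
\]
Maximizing over the eight choices of signs shows that $W_t=\max(V_{t\eta},t)$ for a fixed $\eta\in\{-1,1\}^6$. So $W_t=V_{t\eta}$ outside a ball of radius $O(t)$ about $z$. The values and the means of the two corresponding prospects therefore differ by $O(t^2)$. By \eqref{local} and \eqref{affine},
\[
\Gamma(\nabla W_t)-\Gamma(\nabla W_0)=w\cdot\int(\nabla W_t-\nabla W_0)\,d\mu+o(t).
\]
Now $\nabla W_t-\nabla W_0=-2a_11_{J_t}$, where $J_t=\{0<a_1\cdot(u-z)\le t\}$. By \eqref{signed} and \eqref{ridge},
\[
\int_{J_t}(\theta_{a_1}-w\cdot a_1)\,d\mu=o(t).
\]
By Lebesgue differentiation on the line, for $\mu$-a.e.\ $z$ the ratio $\mu(J_t)/t$ has a positive limit and the $\mu$-average of $\theta_{a_1}$ over $J_t$ tends to $\theta_{a_1}(z)$. Hence $\theta_{a_1}(z)=w\cdot a_1$. The same argument applies to $a_2$ and $a_3$, with the same $w$. Adding the three identities gives \eqref{three}.

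\medskip
\emph{Step 4: conclusion.} Let $\theta=(\theta_{e_1},\dots,\theta_{e_d})$. By \eqref{three} and homogeneity, $\theta_a=a\cdot\theta$ $\mu$-a.e.\ for each $a\ne0$. Since $\theta_a$ is non-increasing in $a\cdot u$, there is a set $S_0$ of full measure such that
\[
\big(a\cdot(\theta(u)-\theta(v))\big)\,\big(a\cdot(u-v)\big)\le0\qquad\text{for }u,v\in S_0 .
\]
This holds first for rational $a$, and then for all $a$ by continuity. For $u\ne v$, it forces $\theta(u)-\theta(v)=-\alpha(u,v)(u-v)$ with $\alpha(u,v)\ge0$.

Summing around a non-degenerate triangle shows that $\alpha$ takes the same value on its three sides. Given two pairs of points of $S_0$, some point of $S_0$ lies on none of the lines joining these points, because $d\ge2$ and $\mu$ is absolutely continuous. Triangles through that point show that $\alpha$ is constant. So $\theta(u)=u_0-\alpha u$ $\mu$-a.e. (An affine rigidity statement of this kind for maximal correlations is \cite[Lemma~10]{EGH}.)

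By \eqref{ridge}, the measures $m$ and $\theta\mu$ satisfy \eqref{half}, so they have the same divergence. Lemma~\ref{l:extend}, applied to $\theta\mu$, gives
\[
\gamma(X)=\E[Q_X(U)\cdot(u_0-\alpha U)]=u_0\cdot\E X-\alpha\varrho_\mu(X)
\]
for bounded $X$, and by continuity for all $X\in\X$. This is (c).

Finally, if $u_0-\alpha u$ is nonnegative on $S$ and not identically zero, Axiom~\ref{a2} clearly holds. Conversely, Axiom~\ref{a2} excludes $(u_0,\alpha)=0$. Applied to $e_i1_{\{U_i>s\}}$, it gives $\E[(u_{0,i}-\alpha U_i)1_{\{U_i>s\}}]\ge0$ for all $s$. Hence $u_{0,i}-\alpha U_i\ge0$ almost surely. \qed

\begin{thebibliography}{99}

\bibitem{AM} G. Alberti and A. Marchese, On the differentiability of Lipschitz functions with respect to measures in the Euclidean space, \emph{Geom. Funct. Anal.} 26 (2016), 1--66.

\bibitem{Alfsen} E. M. Alfsen, \emph{Compact Convex Sets and Boundary Integrals}, Springer, 1971.

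\bibitem{Aussedat} A. Aussedat, Locality of centred tangent cones in the Wasserstein space, arXiv:2508.10837.

\bibitem{Brenier} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{CGH} A. Charpentier, A. Galichon and M. Henry, Local utility and multivariate risk aversion, \emph{Math. Oper. Res.} 41 (2016), 466--476.

\bibitem{EGH} I. Ekeland, A. Galichon and M. Henry, Comonotonic measures of multivariate risks, \emph{Math. Finance} 22 (2012), 109--132; arXiv:2102.04175.

\bibitem{ES} I. Ekeland and W. Schachermayer, Law invariant risk measures on $L^\infty(\R^d)$, \emph{Stat. Risk Model.} 28 (2011), 195--225.

\bibitem{GH} A. Galichon and M. Henry, Dual theory of choice with multivariate risks, \emph{J. Econom. Theory} 147 (2012), 1501--1516.

\bibitem{Gigli} N. Gigli, On the inverse implication of Brenier--McCann theorems and the structure of $(\mathcal P_2(M),W_2)$, \emph{Methods Appl. Anal.} 18 (2011), 127--158.

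\bibitem{HM} I. N. Herstein and J. Milnor, An axiomatic approach to measurable utility, \emph{Econometrica} 21 (1953), 291--297.

\bibitem{KMT} J. Kitagawa, Q. M\'erigot and B. Thibert, Convergence of a Newton algorithm for semi-discrete optimal transport, \emph{J. Eur. Math. Soc.} 21 (2019), 2603--2651.

\bibitem{Knoerr} J. Knoerr, The support of dually epi-translation invariant valuations on convex functions, arXiv:2005.00486.

\bibitem{Machina} M. Machina, ``Expected utility'' analysis without the independence axiom, \emph{Econometrica} 50 (1982), 277--323.

\bibitem{McCann} R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, \emph{Duke Math. J.} 80 (1995), 309--323.

\bibitem{Strassen} V. Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.

\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

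\bibitem{Weymark} J. A. Weymark, Generalized Gini inequality indices, \emph{Math. Social Sci.} 1 (1981), 409--430.

\bibitem{Whitmeyer} M. Whitmeyer, Multidimensional risk made easy, arXiv:2607.01229.

\bibitem{Yaari} M. E. Yaari, The dual theory of choice under risk, \emph{Econometrica} 55 (1987), 95--115.

\bibitem{Zajicek} L. Zaj\'{\i}\v{c}ek, On the differentiation of convex functions in finite and infinite dimensional spaces, \emph{Czechoslovak Math. J.} 29 (1979), 340--348.

\end{thebibliography}

\end{document}
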